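\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\Wl}{\mathcal{W}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Dl}{\mathcal{D}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\Kl}{\mathcal{K}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\pr}{\mathrm{pr}}
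\newcommand{\lc}{\mathrm{lc}}

\newtheorem{Thm}{Theorem}
\newtheorem*{Th}{Theorem}
\newtheorem{Thms}{Theorem}[subsection]
\newtheorem{Lemma}[Thms]{Lemma}
\newtheorem{Proposition}[Thms]{Proposition}
\newtheorem{Corollary}[Thms]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thms]{Definition}
\newtheorem{Example}[Thms]{Example}
\newtheorem{Remark}[Thms]{Remark}
\newtheorem{Notation}[Thms]{Notation}
\newtheorem{Construction}[Thms]{Construction}

\begin{document}

\begin{center}
{\Large Flow categories and exit path categories without transversality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} Fourel showed that the flow category of a Morse--Smale pair is the exit path $\infty$-category of the stratification by stable manifolds. We determine what becomes of this theorem when transversality and nondegeneracy are dropped. For every pseudo-gradient of a Morse--Bott function, of a real analytic function, or of a function with isolated critical points, the sheaves that are constructible along the stable sets are the representations of the flow category.

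When the critical points are isolated, the stratification has an exit path $\infty$-category if and only if the spaces of broken trajectories have constant shape, and these shapes are then its morphism spaces. Already for Morse functions, this $\infty$-category may fail to exist, or exist and differ from the homotopy coherent nerve of the flow category. For Morse--Bott--Smale pairs, with any metric, we show that the stratification is conical and that Lurie's $\infty$-category of exit paths is equivalent to the flow category.

\medskip

\textbf{Reader's guide.} The results are stated in section \ref{s:main} and compared with earlier work in section \ref{s:motiv}. Section \ref{s:background} fixes the setting. The central argument is in section \ref{s:sheaves}, and section \ref{s:exit} derives the statements on exit path categories from it. Section \ref{s:MBS} treats Morse--Bott--Smale pairs and is the only place where transversality is used.

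\tableofcontents

\section{Introduction}

\subsection{Main objects and main results}\label{s:main}

Let $X$ be a closed smooth manifold and $f:X\to\R$ a smooth function with critical set $C$. By a \emph{negative pseudo-gradient} we mean a smooth vector field $\xi$ such that $df(\xi)<0$ outside $C$ and $\xi=-\nabla f$ near $C$, for some Riemannian metric. In this introduction we assume that $f$ is Morse--Bott, or is real analytic, or has finitely many critical points. We assume nothing more about $\xi$. The proofs take place in a wider setting, where $X$ need not be a manifold (definition \ref{d:flow}).

The forward orbit of each $x\in X$ converges to a point $\pi(x)\in C$. Let $(C_a)_{a\in A}$ be the connected components of $C$. The \emph{stable sets} $X_a=\pi^{-1}(C_a)$ form a stratification of $X$ by the poset $A$. The \emph{flow category} $\Ml$ is the category internal to topological spaces whose space of objects is $C$ and whose morphisms are the possibly broken trajectories between critical points. We write $[\Ml]$ for the $\infty$-category associated with the simplicial space $\Sing N_\bullet\Ml$, where $N_\bullet\Ml$ is the nerve. If $C$ is finite, $\Ml$ is a topologically enriched category with morphism spaces $\Ml(a,b)$, and $[\Ml]$ is its homotopy coherent nerve $\Nl(\Ml)$.

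Suppose that $f$ is Morse, that $\xi$ is the Euclidean negative gradient in Morse charts, and that $\xi$ satisfies Smale's transversality condition. Then the main theorem of Fourel \cite{F} identifies $\Nl(\Ml)$ with Lurie's $\infty$-category of exit paths $\Sing_A(X)$. Without transversality, the simplicial set $\Sing_A(X)$ need not be an $\infty$-category.

\begin{Example}\label{e:torus}
Take the height function of an upright torus, with upper saddle $a$ and lower saddle $b$. The closure of $X_b$ meets $X_a$ only at $a$. So a path in $X_a$ from a point $x\ne a$ to $a$, and an exit path from $a$ to $b$, have no composite in $\Sing_A(X)$.
\end{Example}

We therefore characterize the exit path $\infty$-category by its representations, following the approach of \cite{CJ,HPT}. Let $\Sl$ be the $\infty$-category of spaces. Let $\Cons_A(X)$ be the $\infty$-category of sheaves of spaces on $X$ that are locally constant on each $X_a$.

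\begin{Definition}\label{d:exit}
An \emph{exit path $\infty$-category} for $(X,A)$ is a small $\infty$-category $\El$ with an equivalence $\Cons_A(X)\simeq\Fun(\El,\Sl)$ under which the stalk functors at points of $X$ are, up to equivalence, exactly the evaluation functors at objects of $\El$.
\end{Definition}

By the Yoneda lemma, $\El$ is then the full subcategory of $\Fun(\Cons_A(X),\Sl)$ spanned by the stalk functors. It is thus unique, and we denote it by $\Pi(X,A)$. For a conically stratified manifold, Lurie's exodromy theorem says that $\Pi(X,A)$ exists and is $\Sing_A(X)$ (\cite[Theorems A.6.4 and A.9.3]{HA}, see also \cite{PT}).

A \emph{representation} of $\Ml$ is a sheaf $F$ on $C$ with a map $\src^*F\to\tgt^*F$ over the space of morphisms, coherently compatible with composition (definition \ref{d:rep}). Here $\src$ and $\tgt$ are the source and target maps. Our first theorem needs no further hypothesis.

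\begin{Thm}\label{T1}
The $\infty$-category $\Cons_A(X)$ is equivalent to the $\infty$-category of representations of $\Ml$ that are locally constant on $C$.
\end{Thm}

The spaces of trajectories can be very irregular, and sheaves see their shape rather than their singular homotopy type. A compact space $Y$ has \emph{constant shape} if the functor $S\mapsto\Gamma(Y,\underline S)$ on $\Sl$ is corepresented by a space $\Shape(Y)$. It has \emph{singular shape} if moreover the natural map $\Sing(Y)\to\Shape(Y)$ is an equivalence. For isolated critical points we obtain a complete answer.

\begin{Thm}\label{T2}
Suppose that $C$ is finite.
\begin{enumerate}[label=(\roman*)]
\item $\Pi(X,A)$ exists if and only if every $\Ml(a,b)$ has constant shape.
\item In that case $\Pi(X,A)$ is obtained from $\Ml$ by replacing each morphism space by its shape. The resulting functor $\Nl(\Ml)\to\Pi(X,A)$ is an equivalence if and only if every $\Ml(a,b)$ has singular shape.
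\end{enumerate}
\end{Thm}

Neither condition can be removed. In section \ref{s:examples} we give a Morse function on $S^2\times S^1$ for which $\Pi(X,A)$ does not exist, and one on $S^3\times S^1$ for which it exists and is not equivalent to $\Nl(\Ml)$.

Extending a term of Calle and Liu \cite{CL}, we call $\Ml$ \emph{tame} if each space $N_m\Ml$ is locally contractible. This means that every neighborhood of a point contains a smaller one whose inclusion into it is null-homotopic. We call $(f,\xi)$ a \emph{Morse--Bott--Smale pair} if $f$ is Morse--Bott and the unstable manifold of each point of $C$ is transverse to each $X_b$.

\begin{Thm}\label{T3}
\begin{enumerate}[label=(\roman*)]
\item If $\Ml$ is tame, then $\Pi(X,A)$ exists and is equivalent to $[\Ml]$.
\item If $(f,\xi)$ is a Morse--Bott--Smale pair, then $\Ml$ is tame and the stratification is conical. Consequently $[\Ml]\simeq\Sing_A(X)$, compatibly with the functors to $A$. The morphism spaces of $[\Ml]$ are the homotopy fibers of $(\src,\tgt):N_1\Ml\to C\times C$.
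\end{enumerate}
\end{Thm}

The main theorem of \cite{F} is the special case of (ii) in which $f$ is Morse and $\xi$ is standard near $C$. Part (i) applies to example \ref{e:torus}. It also applies to the generic Morse--Bott flows of \cite{Bon}, for which the spaces $N_m\Ml$ are manifolds with corners. This matters because a Morse--Bott function may admit no Morse--Bott--Smale metric \cite{Hur}.

\subsection{Motivations and consequences}\label{s:motiv}

\paragraph{Constructible sheaves.} One motivation of \cite{F} is to describe the natural coefficients of Morse homology as constructible sheaves. This description survives the loss of transversality.

\begin{Corollary}\label{c:coeff}
Suppose that $\Ml$ is tame, or that $C$ is finite and every $\Ml(a,b)$ has constant shape. Let $\Dl$ be a compactly generated $\infty$-category, such as $D(\Z)$. Then constructible $\Dl$-valued sheaves on $(X,A)$ are equivalent to functors $\Pi(X,A)\to\Dl$.
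\end{Corollary}

\paragraph{Homotopy types.} Cohen, Jones and Segal \cite{CJS} claimed that the classifying space $B\Ml$ is homotopy equivalent to $X$ for every Morse function and every metric. Calle and Liu \cite{CL} disproved this, and proved it for tame Morse functions. Theorems \ref{T1} and \ref{T3} give a stratified refinement of their positive result and extend it to degenerate critical sets. In the next statement, $\Ml_I$ is the space of composable sequences of morphisms whose objects lie on a given nonempty set $I$ of critical levels.

\begin{Corollary}\label{c:CJS}
There is always an equivalence of pro-spaces $\Shape(X)\simeq\colim_I\Shape(\Ml_I)$. If $\Ml$ is tame, then $B\Ml$ is weakly homotopy equivalent to the manifold $X$.
\end{Corollary}

\paragraph{Earlier work.} The closest results are those of \cite{F} and \cite{CL}. The use of internal categories to handle non-contractible strata is suggested in the last section of \cite{F}. For Morse--Smale flows, an arbitrary metric can already be reduced to a standard one by a topological equivalence \cite{Qin}, so the new content of theorem \ref{T3}(ii) is the Morse--Bott case. Nanda \cite{Nan} related flow categories to entrance path categories in discrete Morse theory, and Lurie and Tanaka \cite{LT} studied sheaves on the stack of broken lines. The recent preprint \cite{KN} draws on the same literature; we have not compared its results with ours.

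Several of our tools are borrowed. Compactified stable manifolds are classical \cite{Lat}, and spaces of trajectories with a marked point drive the arguments of \cite{CJS,CL}. Indexing by chains of strata comes from the d\'ecollages of \cite{BGH}. Our examples are a variant of the construction of \cite{CL}.

\paragraph{Limits of the results.} Definition \ref{d:exit} asks less than the notion of exodromic space of \cite{HPT}, since we do not require $\Cons_A(X)$ to be closed under limits of sheaves. We identify the simplicial set $\Sing_A(X)$ only for conical stratifications. When $C$ is infinite, we give only a sufficient condition for $\Pi(X,A)$ to exist.

\subsection{Idea of the proof and organization of the paper}

We construct sheaves directly from representations, without comparing simplicial models. Let $\Wl_I$ be the space of broken trajectories that start anywhere in $X$ and break at the critical levels in $I$. It maps to $X$ and to $\Ml_I$. Pulling a representation $F$ back to the $\Wl_I$, pushing it forward to $X$ and taking a finite limit over $I$ gives a sheaf $\Phi(F)$.

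Two elementary facts control $\Phi$. First, every trajectory from $x$ to a critical point passes through $\pi(x)$. By proper base change, this makes the stalk of $\Phi(F)$ at $x$ equal to the stalk of $F$ at $\pi(x)$. Second, the starting point of a trajectory can be slid to its endpoint, continuously in the trajectory. This gives full faithfulness, and essential surjectivity follows by induction on the critical levels. Both facts use only the compactness of the spaces of trajectories, which is why transversality is not needed.

This is carried out in section \ref{s:sheaves}, after the preliminaries of section \ref{s:background}. In section \ref{s:exit} we rewrite representations as functors, and observe that the shapes of the $\Ml(a,b)$ can be recovered from $\Cons_A(X)$. In section \ref{s:MBS} we deduce both tameness and conicality from one estimate on orbits passing near a critical manifold.

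\section{Trajectories, sheaves and representations}\label{s:background}

\subsection{Gradient-like flows and their trajectories}

\begin{Definition}\label{d:flow}
A \emph{gradient-like flow} consists of a compact metric space $(X,d)$ of finite covering dimension, a continuous flow $\phi$ on $X$ with fixed set $C$, and a continuous function $f:X\to\R$, such that:
\begin{enumerate}[label=(G\arabic*)]
\item $f$ is strictly decreasing along nonconstant orbits;
\item $C$ has finitely many connected components, and $f$ is constant on each;
\item for every $\varepsilon>0$ there is $\delta>0$ such that $|f(x)-f(\phi^tx)|\le\delta$ implies $d(x,\phi^tx)\le\varepsilon$.
\end{enumerate}
\end{Definition}

\begin{Lemma}
If $C$ is finite, then (G1) implies (G3). The flows of section \ref{s:main} are gradient-like.
\end{Lemma}

\begin{proof}
Suppose that $C$ is finite and (G3) fails. Then there are orbit segments $\sigma_k$ of diameter at least $\varepsilon$ on which the oscillation of $f$ tends to $0$. A subsequence has a Hausdorff limit $Z$, which is connected and of diameter at least $\varepsilon$. So $Z$ contains a point $z\notin C$. Choose $z_k\in\sigma_k$ tending to $z$. For each $\eta>0$, the numbers $|f(\phi^{\pm\eta}z_k)-f(z_k)|$ stay away from $0$. Hence $\sigma_k\subset\phi^{[-\eta,\eta]}(z_k)$ for large $k$. This forces $Z=\{z\}$, a contradiction.

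If $f$ is Morse--Bott or analytic, then (G2) holds. Moreover there are $c>0$ and $0<\vartheta<1$ such that $|df|\ge c|f-\lambda|^\vartheta$ near the critical points of value $\lambda$. This holds with $\vartheta=1/2$ in the first case, and is \L ojasiewicz's inequality \cite{Loj} in the second. So $|\xi|/|df(\xi)|\le K\sum_\lambda|f-\lambda|^{-\vartheta}$ outside $C$, for some constant $K$. The right-hand side is an integrable function of the value of $f$. Its integral bounds the lengths of orbit segments, which gives (G3).
\end{proof}

We now fix a gradient-like flow. By (G3) the limit $\pi(x)=\lim_{t\to+\infty}\phi^tx$ exists for every $x$, and it lies in $C$.

\begin{Definition}
A \emph{trajectory} is a continuous map $\gamma:[\alpha,\beta]\to X$, with $\alpha\le\beta$, that satisfies $f(\gamma(h))=h$ and maps each component of $\gamma^{-1}(X\setminus C)$ into a single orbit. It starts at $\src(\gamma)=\gamma(\beta)$ and ends at $\tgt(\gamma)=\gamma(\alpha)$. We extend trajectories to $\R$ by constants on both sides, and give the set $\Pl$ of all trajectories the topology of uniform convergence. The morphisms of the \emph{flow category} $\Ml$ are the trajectories with both ends in $C$, composed by concatenation.
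\end{Definition}

\begin{Lemma}
The space $\Pl$ is compact, metrizable and finite-dimensional.
\end{Lemma}

\begin{proof}
A trajectory meets $C$ at most once on each of the finitely many levels in $f(C)$. So (G3) makes $\Pl$ equicontinuous. If $z_0\notin C$, then for $(z,h)$ near $(z_0,f(z_0))$ the orbit of $z$ meets $f^{-1}(h)$ in one point, which depends continuously on $(z,h)$. It follows that a uniform limit of trajectories is a trajectory. Hence $\Pl$ is compact, by the Arzel\`a--Ascoli theorem.

Choose one real number between any two consecutive elements of $f(C)$. A trajectory is determined by its two ends and its values at these numbers, since each of its components outside $C$ contains one of these points. So $\Pl$ embeds in a finite power of $X$.
\end{proof}

\begin{Notation}
Let $\lambda_1>\dots>\lambda_n$ be the elements of $f(C)$. Put $C^i=C\cap f^{-1}(\lambda_i)$ and $X^i=\pi^{-1}(C^i)$. Let $\sd$ be the poset of nonempty subsets of $\{1,\dots,n\}$, ordered by inclusion. For $I\in\sd$ we define two compact spaces:
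\begin{itemize}
\item $\Wl_I$ is the space of trajectories that meet $C^i$ for every $i\in I$ and end in $C^{\max I}$;
\item $\Ml_I\subset\Wl_I$ is the subspace of those that start in $C^{\min I}$.
\end{itemize}
Let $p_I:\Wl_I\to X$ be the starting point map. Let $q_I:\Wl_I\to\Ml_I$ be the map that deletes the part above level $\lambda_{\min I}$. For $J\subset I$, restricting the domain of a trajectory gives maps $\Wl_I\to\Wl_J$ and $r:\Ml_I\to\Ml_J$, compatible with $p$ and $q$. We abbreviate $\{j\}$ to $j$ and $\{i,j\}$ to $ij$ in subscripts, so that $\Ml_j=C^j$. The nerve of $\Ml$ is
\begin{equation}\label{eq:nerve}
N_m\Ml=\bigsqcup_{\sigma}\Ml_{\im\sigma},
\end{equation}
where $\sigma$ runs through the nondecreasing maps $[m]\to\{1,\dots,n\}$.
\end{Notation}

A trajectory from $x$ to a point of $C$ begins with the closure of the forward orbit of $x$. Therefore, for $x\in X^i$,
\begin{equation}\label{eq:fiber}
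p_I^{-1}(x)=\varnothing\ \text{ if }\min I<i,\qquad\qquad p_{I\cup\{i\}}^{-1}(x)=p_I^{-1}(x)\ \text{ if }\min I\ge i.
\end{equation}
The proper map $p_i^{-1}(X^i)\to X^i$ is bijective, hence a homeomorphism. It identifies $q_i$ with $\pi$, so $\pi$ is continuous on $X^i$.

Order $A$ by the relation generated by: $a\le b$ if some trajectory runs from $C_a$ to $C_b$. The set $\bigcup_{a\le b}X_a$ consists of the starting points of the trajectories that end in $\bigcup_{a\le b}C_a$, so it is closed. Thus $X\to A$ is a stratification. In the same way $\bigcup_{i\le j}X^i$ is closed. Each $X^i$ is the topological disjoint union of the strata it contains.

\subsection{Sheaves and shapes}

We write $\Sh(Y)$ for the $\infty$-topos of sheaves of spaces on $Y$, and $\underline S$ for the constant sheaf with value $S$. The following facts hold for finite-dimensional, locally compact, separable metrizable spaces.

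\begin{enumerate}[label=(S\arabic*)]
\item Equivalences of sheaves are detected on stalks \cite[7.2.1.17, 7.2.3.6]{HTT}.
\item Pushforward along a proper map commutes with base change \cite[7.3.1.18]{HTT}.
\item The sections over a closed subset are the colimit of the sections over its open neighborhoods \cite[7.1.5.6]{HTT}.
\item If $Y$ is locally contractible, it is a Euclidean neighborhood retract \cite[Theorem A.7]{Hat}. It then has singular shape, and $\Fun(\Sing Y,\Sl)$ is identified with the locally constant sheaves on $Y$ \cite[\S A.4]{HA}. In particular, locally constant sheaves on an interval are constant.
\end{enumerate}

The \emph{shape} of $Y$ is the pro-space given by the functor $S\mapsto\Gamma(Y,\underline S)$ \cite[\S7.1.6]{HTT}. It is a homotopy invariant \cite[\S A.2]{HA}. For a space $K$, geometric morphisms from $\Sh(Y)$ to $\Fun(K,\Sl)\simeq\Sl_{/K}$ are classified by $\Gamma(Y,\underline K)$ \cite[\S6.3.5]{HTT}. So if $Y$ has constant shape, there is a pullback functor
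$$\varphi_Y^*:\Fun(\Shape Y,\Sl)\longrightarrow\Sh(Y),$$
natural in $Y$. In the situation of (S4) it is the identification stated there.

For compact $Y$ and $Y'$, (S2) gives $\Gamma(Y\times Y',\underline S)\simeq\Gamma(Y,\underline{\Gamma(Y',\underline S)})$. Hence compact spaces of constant shape are closed under finite products, and $\Shape$ preserves these products. The same is true of finite disjoint unions.

Finally, $\ac$ denotes the colimit-preserving functor from simplicial spaces to $\infty$-categories with $\ac(\Delta^m)=[m]$. Every object of $\ac(Y_\bullet)$ is equivalent to one coming from $Y_0$. If $Y_\bullet$ is a Segal space, the morphism spaces of $\ac(Y_\bullet)$ are the fibers of $Y_1\to Y_0\times Y_0$ \cite{Rez}. For a topologically enriched category, $\ac\Sing N_\bullet$ is the homotopy coherent nerve \cite{Ber,JT}. By definition, $[\Ml]=\ac(\Sing N_\bullet\Ml)$.

\subsection{Precise formulation of the main theorem}

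The assignment $I\mapsto\Sh(\Ml_I)$, with the pullback functors $r^*$, classifies a cocartesian fibration over $\sd$. It is also a cartesian fibration, through the functors $r_*$. A section $F$ of it consists of sheaves $F_I\in\Sh(\Ml_I)$ and coherent maps $r^*F_J\to F_I$ for $J\subset I$.

\begin{Definition}\label{d:rep}
A \emph{representation} of $\Ml$ is a section $F$ such that $r^*F_J\to F_I$ is an equivalence whenever $\max J=\max I$. Representations form a full subcategory $\Rep(\Ml)$ of the $\infty$-category of sections. We write $\Rep^\lc(\Ml)$ for the full subcategory on which every $F_i\in\Sh(C^i)$ is locally constant.
\end{Definition}

Thus $F_I\simeq\tgt^*F_{\max I}$. For $i<j$ we get a map $\src^*F_i\to F_{ij}\simeq\tgt^*F_j$ over $\Ml_{ij}$, and larger sets $I$ record the compatibility with composition. Finite limits in $\Rep(\Ml)$ are computed separately on each $\Ml_I$.

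Let $\Sh^\phi(X)\subset\Sh(X)$ be the full subcategory of sheaves that are constant on the closure of each forward orbit. Such a closure is an arc or a point, and lies in a single stratum.

\begin{Th}[Precise formulation of theorem \ref{T1}]
For every gradient-like flow there is an equivalence
$$\Phi:\Rep(\Ml)\longrightarrow\Sh^\phi(X)$$
with natural equivalences $\Phi(F)|_{X^i}\simeq\pi^*F_i$. It restricts to an equivalence $\Rep^\lc(\Ml)\simeq\Cons_A(X)$.
\end{Th}

Theorem \ref{T2} and theorem \ref{T3}(i) will also be proved for all gradient-like flows.

\section{Representations of the flow category as sheaves}\label{s:sheaves}

This section proves theorem \ref{T1}. We define $\Phi$ and compute its stalks, then compute it on a generating family of representations, and then describe the maps into the resulting sheaves.

\subsection{The functor $\Phi$}

\begin{Construction}
For $F\in\Rep(\Ml)$ and $J\subset I$, the structure map of $F$ induces a map $p_{J*}q_J^*F_J\to p_{I*}q_I^*F_I$. We set
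$$\Phi(F)=\lim_{I\in\sd}\ p_{I*}\,q_I^*F_I\ \in\ \Sh(X).$$
Equivalently, $\Phi$ is pullback to sections of $I\mapsto\Sh(\Wl_I)$, followed by the right adjoint of $G\mapsto(p_I^*G)_I$. It preserves finite limits.
\end{Construction}

\begin{Proposition}\label{p:stalk}
The projection $\Phi(F)\to p_{i*}q_i^*F_i$ induces an equivalence $\Phi(F)|_{X^i}\simeq\pi^*F_i$. In particular $\Phi$ is conservative and takes values in $\Sh^\phi(X)$.
\end{Proposition}

The proof uses the following lemma.

\begin{Lemma}\label{l:cube}
Let $D$ be a diagram indexed by $\sd$ in an $\infty$-category with finite limits. Suppose that, for some $i$, the map $D(I)\to D(I\cup\{i\})$ is an equivalence for every $I$. Then $\lim D\to D(\{i\})$ is an equivalence.
\end{Lemma}

\begin{proof}
The hypothesis says that $D$ is the right Kan extension of its restriction to the subsets containing $i$. Among these, $\{i\}$ is the least.
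\end{proof}

\begin{proof}[Proof of proposition \ref{p:stalk}]
Let $x\in X^i$. Stalks commute with finite limits. So by (S2), $\Phi(F)_x$ is the limit of the spaces $D(I)=\Gamma(p_I^{-1}(x),q_I^*F_I)$. If $\min I<i$, then $D(I)$ and $D(I\cup\{i\})$ are both contractible, by \eqref{eq:fiber}. If $\min I\ge i$, the two fibers agree by \eqref{eq:fiber}. The two sheaves on them agree as well, because $\max(I\cup\{i\})=\max I$.

By lemma \ref{l:cube} and (S1), the projection is an equivalence over $X^i$. By (S2), its target restricts to $\pi^*F_i$, since $p_i$ is a homeomorphism over $X^i$.
\end{proof}

\subsection{Coinduced representations}

\begin{Proposition}\label{p:coind}
The functor $\Rep(\Ml)\to\Sh(C^j)$, $F\mapsto F_j$, has a right adjoint $R_j$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $(R_jE)_i$ is terminal for $i>j$, is $E$ for $i=j$, and is the pushforward of $\tgt^*E$ along $\src:\Ml_{ij}\to C^i$ for $i<j$.
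\item The projection $\Phi(R_jE)\to p_{j*}q_j^*E$ is an equivalence.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\sd_j\subset\sd$ consist of the sets with maximum $j$. The sheaves $\tgt^*E\in\Sh(\Ml_I)$ form a section over $\sd_j$. Define $R_jE$ to be its relative right Kan extension to $\sd$ \cite[\S4.3.2]{HTT}. The poset $\{I\in\sd_j\mid I\supset J\}$ is empty if $\max J>j$, and has least element $J\cup\{j\}$ otherwise. So $(R_jE)_J$ is terminal in the first case. In the second case it is the pushforward of $\tgt^*E$ along $\Ml_{J\cup\{j\}}\to\Ml_J$. This gives (i).

If $\max J=i<j$, then
$$\Ml_{J\cup\{j\}}=\Ml_J\times_{C^i}\Ml_{ij},\qquad\qquad\Wl_{J\cup\{j\}}=\Wl_J\times_{\Ml_J}\Ml_{J\cup\{j\}}.$$
The first formula and (S2) show that $R_jE$ is a representation. For any representation $F$, the section $F|_{\sd_j}$ is cocartesian, hence left Kan extended from the least element $\{j\}$. Therefore
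$$\Map(F,R_jE)\simeq\Map(F|_{\sd_j},\tgt^*E)\simeq\Map(F_j,E).$$

Now put $D(J)=p_{J*}q_J^*(R_jE)_J$. The map $D(J)\to D(J\cup\{j\})$ is an equivalence for $\max J<j$, by the second formula and (S2). It is the identity for $\max J=j$. For $\max J>j$ both sides are terminal. So (ii) follows from lemma \ref{l:cube}.
\end{proof}

\subsection{Transport along trajectories}

Fix $j$ and write $p=p_j$, $q=q_j$. Let $\iota:C^j\to\Wl_j$ be the inclusion of the constant trajectories. Since $p^{-1}(C^j)=\iota(C^j)$, (S2) gives $(p_*q^*E)|_{C^j}\simeq E$.

\begin{Proposition}\label{p:transport}
For $G\in\Sh^\phi(X)$ and $E\in\Sh(C^j)$, restriction to $C^j$ is an equivalence
$$\Map(G,p_*q^*E)\longrightarrow\Map(G|_{C^j},E).$$
\end{Proposition}

We first treat a single interval.

\begin{Lemma}\label{l:interval}
Let $0=\tau_0<\dots<\tau_k=1$. Let $K$ be a sheaf on $[0,1]$ that is locally constant on each $(\tau_l,\tau_{l+1}]$. Then $\Gamma([0,1],K)\to K_0$ is an equivalence.
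\end{Lemma}

\begin{proof}
For $\tau_l<\tau<\tau_{l+1}$, cover $[0,\tau_{l+1}]$ by $[0,\tau)$ and $(\tau_l,\tau_{l+1}]$. By (S4), restriction from $(\tau_l,\tau_{l+1}]$ to the overlap is an equivalence. So $\Gamma([0,\tau_{l+1}],K)\simeq\Gamma([0,\tau),K)$. Letting $\tau$ decrease to $\tau_l$ and using (S3), we get $\Gamma([0,\tau_{l+1}],K)\simeq\Gamma([0,\tau_l],K)$. Now induct on $l$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:transport}]
By adjunction, the map in question is
$$\iota^*:\Map(p^*G,q^*E)\longrightarrow\Map(\iota^*p^*G,E).$$
For a trajectory $\gamma:[\lambda_j,\beta]\to X$ in $\Wl_j$ and $\tau\in[0,1]$, let $H(\gamma,\tau)$ be the restriction of $\gamma$ to $[\lambda_j,(1-\tau)\beta+\tau\lambda_j]$. This defines a continuous homotopy with $H_0=\mathrm{id}$, $H_1=\iota q$ and $qH_\tau=q$. It fixes $\iota(C^j)$.

Let $\pr:\Wl_j\times[0,1]\to\Wl_j$ be the projection. For $K\in\Sh(\Wl_j)$, restriction to the two ends gives natural maps
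$$K\longleftarrow\pr_*H^*K\longrightarrow q^*\iota^*K.$$
By (S2), their stalks at $\gamma$ are the restrictions from $\Gamma(\{\gamma\}\times[0,1],H^*K)$ to the two endpoints. On the full subcategory of those $K$ for which the left map is an equivalence, we obtain a natural transformation $\eta_K:K\to q^*\iota^*K$. We make three observations.
\begin{itemize}
\item The sheaf $p^*G$ belongs to this subcategory. Indeed, if $\gamma$ is not constant, the path $\tau\mapsto pH(\gamma,\tau)$ runs along $\gamma$. Let the $\tau_l$ be $0$ together with the times at which this path lies in $C$. For $\tau_l<\tau\le\tau_{l+1}$, the interval $[\tau,\tau_{l+1}]$ parametrizes the closure of a forward orbit, on which $G$ is constant. So lemma \ref{l:interval} applies. If $\gamma$ is constant, so is the path.
\item The sheaf $q^*E$ belongs to it, and $\eta_{q^*E}$ is an equivalence. Indeed, $H^*q^*E$ is constant on each $\{\gamma\}\times[0,1]$.
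\item The map $\iota^*\eta_K$ is always an equivalence, because $H$ fixes the constant trajectories.
\end{itemize}
Take $K=p^*G$, and define $\nu:\Map(\iota^*K,E)\to\Map(K,q^*E)$ by $\nu(g)=q^*g\circ\eta_K$. The composite $\iota^*\nu$ is precomposition with $\iota^*\eta_K$. By naturality of $\eta$, the composite $\nu\iota^*$ is postcomposition with $\eta_{q^*E}$. Both are equivalences, so $\iota^*$ is one.
\end{proof}

\subsection{End of the proof of theorem \ref{T1}}

\begin{proof}[Proof of theorem \ref{T1}]
Let $\Kl\subset\Rep(\Ml)$ be the full subcategory of those $F'$ such that
$$\Map(F,F')\longrightarrow\Map(\Phi F,\Phi F')$$
is an equivalence for every $F\in\Rep(\Ml)$. It is closed under finite limits, because $\Phi$ preserves them.

\emph{Step 1: $R_jE\in\Kl$.} By propositions \ref{p:stalk} and \ref{p:coind}, the composite
$$\Map(F,R_jE)\longrightarrow\Map(\Phi F,p_{j*}q_j^*E)\longrightarrow\Map(F_j,E)$$
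is the adjunction equivalence. The second map is an equivalence by proposition \ref{p:transport}. So the first map is one.

\emph{Step 2: every $G\in\Sh^\phi(X)$ lies in the essential image of $\Kl$.} We prove this for the sheaves $G$ that are terminal on every $X^i$ with $i>j$, by induction on $j$. For $j=0$ the sheaf $G$ is terminal.

For $j>0$, put $G'=\Phi R_j(G|_{C^j})$. Proposition \ref{p:transport} gives a map $G\to G'$ that is an equivalence on $C^j$. Both sheaves are constant on the closure of each forward orbit, so this map is an equivalence on all of $X^j$. For $i>j$, both sheaves are terminal on $X^i$. Let $\kappa$ be the inclusion of the closed set $\bigcup_{i<j}X^i$. Checking on stalks, we find
$$G\simeq G'\times_{\kappa_*\kappa^*G'}\kappa_*\kappa^*G.$$
The sheaves $\kappa_*\kappa^*G$ and $\kappa_*\kappa^*G'$ belong to $\Sh^\phi(X)$ and are terminal on $X^i$ for $i\ge j$. So they come from $\Kl$ by induction, and $G'$ comes from $\Kl$ by step 1. Since $\Phi$ is fully faithful on $\Kl$, the two maps in the fiber product also come from $\Kl$. Hence so does $G$.

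\emph{Step 3: conclusion.} Let $F\in\Rep(\Ml)$. By step 2 there is an equivalence $\Phi F\to\Phi F'$ with $F'\in\Kl$. It lifts to a map $F\to F'$, which is an equivalence because $\Phi$ is conservative. Thus $\Kl=\Rep(\Ml)$, and $\Phi$ is an equivalence onto $\Sh^\phi(X)$.

By (S4), constructible sheaves belong to $\Sh^\phi(X)$. By proposition \ref{p:stalk}, $\Phi(F)$ is constructible if and only if every $F_i$ is locally constant.
\end{proof}

\section{The exit path $\infty$-category of the stable sets}\label{s:exit}

Here we prove theorem \ref{T2}, theorem \ref{T3}(i) and the two corollaries. We then give the examples announced in the introduction.

\subsection{Representations as functors}

\begin{Proposition}\label{p:functors}
Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $C$ is finite and every $\Ml(a,b)$ has constant shape, or
\item $\Ml$ is tame.
\end{enumerate}
Then every $N_m\Ml$ has constant shape, and $\El=\ac(\Shape N_\bullet\Ml)$ is an exit path $\infty$-category for $(X,A)$. The stalk at $c\in C$ corresponds to evaluation at the object $c$.
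\end{Proposition}

\begin{proof}
In case (a), $\Ml_I$ is a finite disjoint union of products $\Ml(a_0,a_1)\times\dots\times\Ml(a_{k-1},a_k)$, which we call its pieces. In case (b), $\Ml_I$ is locally contractible. In both cases $Y_I=\Shape(\Ml_I)$ is a space. Define $\Rep(Y)$ as in definition \ref{d:rep}, with $\Fun(Y_I,\Sl)$ in place of $\Sh(\Ml_I)$.

\emph{Step 1: the functors $\varphi^*_{\Ml_I}$ induce an equivalence $\Rep(Y)\simeq\Rep^\lc(\Ml)$.} In case (b) this follows from (S4), since all the sheaves $F_I\simeq\tgt^*F_{\max I}$ of an object of $\Rep^\lc(\Ml)$ are locally constant.

In case (a), representations on either side take values in the full subcategories of objects that are constant on each piece. These subcategories are stable under pullback. So it suffices to check that $\varphi_P^*$ is fully faithful on constant objects, for each piece $P$. This holds because
$$\Map_{\Sh(P)}(\underline S,\underline S')\simeq\Map(S,\Gamma(P,\underline S'))\simeq\Map(S,\Map(\Shape P,S')).$$

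\emph{Step 2: $\Rep(Y)\simeq\Fun(\El,\Sl)$.} Let $\Gl\to\sd$ be the right fibration classified by $I\mapsto Y_I$. Sections of $I\mapsto\Fun(Y_I,\Sl)$ are the same as functors $\Gl\to\Sl$ \cite[\S3.2.2]{HTT}. Representations are the functors that invert the morphisms lying over inclusions $J\subset I$ with $\max J=\max I$.

Every $\infty$-category is the colimit of its slices. The slice of $\Gl$ over an object $(I,y)$ is the poset $\sd(I)$ of nonempty subsets of $I$. The map $\max:\sd(I)\to I$ is natural in $I$, and has the fully faithful right adjoint $i\mapsto\{i'\in I\mid i'\le i\}$. So it is the localization at the inclusions that preserve the maximum. Therefore
$$\Rep(Y)\simeq\lim_{(I,y)\in\Gl^{\mathrm{op}}}\Fun(I,\Sl)\simeq\Fun\Big(\ac\big(\colim_{(I,y)\in\Gl}\Delta^I\big),\Sl\Big).$$
Consider the functor from presheaves on $\sd$ to simplicial spaces that sends $Y$ to $[m]\mapsto\bigsqcup_\sigma Y_{\im\sigma}$, with $\sigma$ as in \eqref{eq:nerve}. It preserves colimits, and sends the presheaf represented by $I$ to $\Delta^I$. Since $Y$ is the colimit over $\Gl$ of representable presheaves, we obtain
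\begin{equation}\label{eq:colim}
\colim_{(I,y)\in\Gl}\Delta^I\simeq\Shape N_\bullet\Ml.
\end{equation}

With theorem \ref{T1}, the two steps give $\Cons_A(X)\simeq\Fun(\El,\Sl)$. By proposition \ref{p:stalk}, the stalk at $x$ corresponds to evaluation at $\pi(x)$. Every object of $\El$ is equivalent to a point of $C$, so all evaluation functors arise in this way.
\end{proof}

\subsection{Proofs of the theorems and corollaries}

\begin{proof}[Proof of theorem \ref{T3}(i)]
If $\Ml$ is tame, then $\Shape N_\bullet\Ml\simeq\Sing N_\bullet\Ml$ by (S4). Apply proposition \ref{p:functors}.
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
As $C$ is finite, $\Cons_A(X)\simeq\Rep(\Ml)$. Let $b\in C^j$ and $S\in\Sl$. Let $E_S$ be the sheaf on $C^j$ that is $S$ at $b$ and terminal elsewhere. The right adjoint of the stalk functor at $b$ is $S\mapsto\Phi R_j(E_S)$. By propositions \ref{p:stalk} and \ref{p:coind}(i), its stalk at $a\in C$ is $\Gamma(\Ml(a,b),\underline S)$.

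In $\Fun(\El,\Sl)$, the right adjoint of evaluation at $b$ sends $S$ to $\Map(\El(-,b),S)$. So if $\El$ is an exit path $\infty$-category, then
$$\Gamma(\Ml(a,b),\underline S)\simeq\Map(\El(a,b),S),$$
naturally in $S$. Hence $\Ml(a,b)$ has constant shape. The converse is proposition \ref{p:functors}. This proves (i).

Since $\Shape$ preserves the products involved, $\Shape N_\bullet\Ml$ is a Segal space. Its morphism spaces are the $\Shape\Ml(a,b)$. The map $\Sing N_\bullet\Ml\to\Shape N_\bullet\Ml$ gives an essentially surjective functor $\Nl(\Ml)\to\Pi(X,A)$. On morphism spaces it is $\Sing\Ml(a,b)\to\Shape\Ml(a,b)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of corollary \ref{c:coeff}]
Let $\Dl^\omega$ be the subcategory of compact objects. Then $\Sh(Y;\Dl)$ is the $\infty$-category of left exact functors $(\Dl^\omega)^{\mathrm{op}}\to\Sh(Y)$, compatibly with pullbacks \cite[\S2]{Hai}. So $\Fun(\Pi(X,A),\Dl)$ is equivalent to the $\infty$-category of $\Dl$-valued sheaves $G$ such that $\Map(D,G)$ is constructible for every $D\in\Dl^\omega$.

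Constructible sheaves satisfy this condition. Conversely, if $G$ satisfies it, then $G|_{X_a}$ is the pullback along $\pi$ of a sheaf on $C_a$ given by a functor $\Sing C_a\to\Dl$. This sheaf is constant on every open subset whose inclusion in $C_a$ is null-homotopic, and such subsets cover $C_a$. So $G$ is constructible.
\end{proof}

\begin{proof}[Proof of corollary \ref{c:CJS}]
The constant sheaves with value $S$ on the spaces $\Ml_I$ form a representation $F_S$. The natural map $\underline S\to\Phi(F_S)$ is an equivalence by proposition \ref{p:stalk}. Thus
$$\Gamma(X,\underline S)\simeq\Map(F_*,F_S)\simeq\lim_{I\in\sd}\Gamma(\Ml_I,\underline S),$$
naturally in $S$. This is the first claim.

In the tame case it reads $\Sing X\simeq\colim_I\Sing\Ml_I$. By \eqref{eq:colim}, this colimit is the realization of $\Sing N_\bullet\Ml$. The degeneracy maps of $N_\bullet\Ml$ are inclusions of open and closed subsets, so this realization is the weak homotopy type of $B\Ml$.
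\end{proof}

\subsection{Examples}\label{s:examples}

Let $k\ge1$ and let $Z\subset S^k$ be closed. On $X=S^{k+1}\times S^1$, take $f=2h_1+h_2$, where $h_1$ and $h_2$ are the height functions of the two unit spheres. Start with the product of the round metrics. There are four critical points $a_1,\dots,a_4$, with values $3,1,-1,-3$.

The level $L=f^{-1}(0)$ is $S^k\times\R/2\pi\Z$, with coordinates $(z,\theta)$. It meets the unstable manifold of $a_2$ in $\{\theta=0\}$, and the stable manifold of $a_3$ in $\{\theta=\pi\}$. A point of the first sphere is reached by two trajectories from $a_1$, both broken at $a_2$, one for each half of $S^1$. So the space of trajectories from $a_1$ to $L$ is $L$ cut open along this sphere. Likewise, the space of trajectories from $L$ to $a_4$ is $L$ cut open along the second sphere.

Choose a smooth function $g:S^k\to[0,1]$ with zero set $Z$. Modify the vector field just below $L$ by an isotopy that rotates each circle \cite[Lemma 4.7]{Mil}, so that the second sphere becomes the graph of $g$. Then
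$$\Ml(a_1,a_4)\cong\{(z,\theta,\theta')\mid0\le\theta\le2\pi,\ \ g(z)\le\theta'\le g(z)+2\pi,\ \ \theta'-\theta\in2\pi\Z\}.$$
Separating the three possible values of $\theta'-\theta$ shows that this space is homotopy equivalent to $S^k\sqcup S^k\sqcup Z$. In the same way,
$$\Ml(a_2,a_3)\cong Z,\qquad\qquad\Ml(a_1,a_3)\cong\Ml(a_2,a_4)\cong S^k\sqcup Z.$$
The spaces $\Ml(a_1,a_2)$ and $\Ml(a_3,a_4)$ have two points each. By theorem \ref{T2}, $\Pi(X,A)$ exists if and only if $Z$ has constant shape.

\begin{Example}
Let $Z\subset S^1$ be an infinite convergent sequence together with its limit, as in \cite{CL}. For a set $S$, the space $\Gamma(Z,\underline S)$ is the set of locally constant maps $Z\to S$. This functor does not preserve infinite products, so it is not corepresentable. Hence there is no exit path $\infty$-category.
\end{Example}

\begin{Example}
Let $Z\subset S^2$ be a Warsaw circle. It is the intersection of a nested sequence of annuli whose inclusions are homotopy equivalences. By (S3), it has constant shape $S^1$. But it is weakly contractible. So $\Pi(X,A)$ exists and has a morphism space equivalent to $S^1$, while $\Nl(\Ml)$ has none.
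\end{Example}

\section{Morse--Bott--Smale pairs}\label{s:MBS}

It remains to prove theorem \ref{T3}(ii). We fix a Morse--Bott--Smale pair $(f,\xi)$ on a closed manifold $X$, and write $W^u(x)$ for the unstable manifold of a point $x\in C$.

\subsection{Orbits passing near a critical manifold}

The stable and unstable sets of each $C_a$ are smooth submanifolds, and their limit maps to $C_a$ are smooth submersions (\cite[Appendix A]{AB}, \cite{Fen}). So each point of $C$ is the origin of a chart $z=(c,u,v)$ with the following properties. The set $C$ is $\{u=v=0\}$. The local stable and unstable manifolds of $(c_0,0,0)$ are $\{c=c_0,\,u=0\}$ and $\{c=c_0,\,v=0\}$. In such a chart the flow is given by
$$\dot u=P(z)u,\qquad\dot v=-Q(z)v,\qquad\dot c=B(z)(u,v),$$
with $B(z)$ bilinear. The eigenvalues of $P(0)$ and $Q(0)$ are positive. After linear changes of $u$ and $v$, there is $\kappa>0$ such that $\langle Pu,u\rangle\ge\kappa|u|^2$ and $\langle Qv,v\rangle\ge\kappa|v|^2$ on the \emph{box}
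$$D=\{|c|\le2\delta,\ |u|\le\delta,\ |v|\le\delta\},$$
for all small $\delta$.

The next lemma is a form of Shilnikov's boundary value problem, see \cite{Den}. We include its short proof.

\begin{Lemma}\label{l:bvp}
Let $\delta$ be small. For $T\ge0$ and $y=(c_0,u_1,v_0)$ with $|c_0|,|u_1|,|v_0|\le\delta$, there is a unique orbit segment $z:[0,T]\to D$ with $c(0)=c_0$, $u(T)=u_1$ and $v(0)=v_0$. The map
$$e_T(y)=\big(c(T)-c_0,\ u(0),\ v(T)\big)$$
is continuous in $(T,y)$. The supremum norm and the Lipschitz constant of $e_T$ tend to $0$ as $T\to\infty$.
\end{Lemma}

\begin{proof}
Below, $K$ and $K'$ denote constants independent of $\delta$ and $T$. For a continuous path $z:[0,T]\to D$, let $\Theta_y(z)=(\tilde c,\tilde u,\tilde v)$ be the solution of
$$\dot{\tilde u}=P(z)\tilde u,\qquad\dot{\tilde v}=-Q(z)\tilde v,\qquad\dot{\tilde c}=B(z)(\tilde u,\tilde v)$$
with the boundary values $y$. Then
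$$|\tilde u(t)|\le\delta e^{-\kappa(T-t)},\qquad|\tilde v(t)|\le\delta e^{-\kappa t},\qquad|\tilde c(t)-c_0|\le K\delta^2Te^{-\kappa T}.$$
So $\Theta_y(z)$ is again a path in $D$ if $\delta$ is small.

Given two inputs $(y,z)$ and $(y',z')$, put $N=|y-y'|+\delta\|z-z'\|_\infty$, and write $\Delta$ for the differences of the outputs. Variation of constants gives
$$|\Delta\tilde u(t)|\le K(1+T-t)e^{-\kappa(T-t)}N,\qquad|\Delta\tilde v(t)|\le K(1+t)e^{-\kappa t}N.$$
Substituting these in the third equation gives $|\Delta(\tilde c(t)-c_0)|\le K(1+T)^2e^{-\kappa T}N$. Hence $\|\Theta_y(z)-\Theta_{y'}(z')\|_\infty\le K'N$.

If $K'\delta\le1/2$, each $\Theta_y$ is a contraction, and its fixed point is the required segment. Two fixed points satisfy $N\le2|y-y'|$. Evaluating the estimates at $t=0$ and $t=T$ gives the claims on the norm and the Lipschitz constant. Continuity follows from uniqueness and the compactness of $D$.
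\end{proof}

We put $e_\infty=0$. This corresponds to the trajectory from $(c_0,0,v_0)$ to $(c_0,u_1,0)$ that is broken at $(c_0,0,0)$.

\subsection{The spaces of trajectories}

\begin{Proposition}\label{p:gluing}
\begin{enumerate}[label=(\roman*)]
\item For $i<j$, the map $\src:\Ml_{ij}\to C^i$ is locally homeomorphic to a projection $U\times\R^m\times[0,1)^k\to U$, with $U$ open in $C^i$.
\item The closure of $X_b$ is the union of the strata $X_a$ with $a\le b$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\gamma\in\Ml_{ij}$ meet $C$ in the successive points $x_0,\dots,x_{k+1}$. Choose a small box $D_l$ centered at each $x_l$. The trajectory $\gamma$ leaves $D_l$ through $\{|u|=\delta\}$ and enters $D_{l+1}$ through $\{|v|=\delta\}$. These hypersurfaces are transverse to $\xi$. Let $\psi_l$ be the local diffeomorphism between them defined by the flow.

By lemma \ref{l:bvp}, a trajectory near $\gamma$ is described in $D_l$, for $1\le l\le k$, by parameters $(c_l,u_l,v_l)$ with $|u_l|=|v_l|=\delta$ and a large time $T_l\le\infty$. It is described in $D_0$ by $(c_0,u_0)$, and in $D_{k+1}$ by $(c_{k+1},v_{k+1})$. Its entry and exit points are
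$$\mathrm{in}_l=(c_l,0,v_l)\qquad\text{and}\qquad\mathrm{out}_l=(c_l,u_l,0),$$
corrected by components of $e_{T_l}$ when $1\le l\le k$. Conversely, parameters near those of $\gamma$ define a trajectory near $\gamma$ exactly when
$$\psi_l(\mathrm{out}_l)=\mathrm{in}_{l+1}\qquad(0\le l\le k).$$
The parameters depend continuously on the trajectory and determine it. By compactness, this identifies a neighborhood of $\gamma$ with a neighborhood of its parameters in the set of solutions.

When all $T_l$ are infinite, the $l$-th equation involves only $c_l$ and $(u_l,c_{l+1},v_{l+1})$. Its linearization in $(u_l,c_{l+1},v_{l+1})$ is surjective, because $W^u(x_l)$ is transverse to the stratum of $x_{l+1}$. The system is triangular, so its linearization in the variables other than $c_0$ is surjective. For large $T_l$ it is perturbed by terms that are continuous in the $T_l$ and have small Lipschitz norm in the other variables. The contraction proof of the implicit function theorem therefore applies with parameters $c_0$ and $(T_1,\dots,T_k)$. It expresses the solutions near $\gamma$ as a continuous graph over these parameters and an open subset of some $\R^m$. This proves (i).

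By (i), the set of points of $C_a$ from which a trajectory runs to $C_b$ is open. It is also closed, so it is empty or equal to $C_a$. Hence, if $a<b$, every $x\in X_a$ is the start of a trajectory that passes through $\pi(x)$ and ends in $C_b$. Suppose that $x\notin C$, and apply the argument above with $x_1=\pi(x)$, omitting $D_0$ and the equation $l=0$. Solutions with all $T_l$ large and finite show that the point where the orbit of $x$ enters $D_1$ is a limit of points of $X_b$. So $x\in\overline{X_b}$. If $x\in C$, the same conclusion follows from the solutions of the full system with all $T_l$ finite. Thus $X_a\subset\overline{X_b}$, and (ii) follows since $\bigcup_{a\le b}X_a$ is closed.
\end{proof}

\subsection{Conicality}

We use Bekka's (c)-regularity in place of Whitney's conditions, because it allows us to choose a control function adapted to the flow.

\begin{Thms}[Bekka, Thom--Mather]\label{t:bekka}
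Let a closed manifold be partitioned into finitely many connected smooth submanifolds, the closure of each being a union of strata. Suppose that each stratum $Y$ is the zero set of a smooth function $\rho\ge0$ on an open neighborhood of $Y$, with the following two properties for every other stratum $Y'$.
\begin{itemize}
\item The restriction of $\rho$ to $Y'$ is a submersion.
\item If $y_k\in Y'$ converges to $x\in Y$, then every limit of the spaces $T_{y_k}Y'\cap\ker d\rho$ contains $T_xY$.
\end{itemize}
Then the stratification is conical.
\end{Thms}

Indeed, the hypothesis is (c)-regularity. By \cite{Bek} it provides control data that make the manifold an abstract stratified set. By Thom's first isotopy lemma, such a set is locally the product of a Euclidean space with the cone on a compact stratified space \cite{Mat1,Mat2}.

\begin{Proposition}\label{p:conical}
The stratification by the $X_a$ is conical.
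\end{Proposition}

\begin{proof}
We check the hypotheses of theorem \ref{t:bekka}. The condition on closures is proposition \ref{p:gluing}(ii).

\emph{Step 1: the function $\rho$.} Let $\lambda=f(C_a)$. Choose $\varepsilon>0$ such that $[\lambda-\varepsilon,\lambda)$ contains no critical value, and put
$$L=f^{-1}(\lambda-\varepsilon),\qquad\qquad U=\{f>\lambda-\varepsilon\}\cap\bigcup_{b\ge a}X_b.$$
The set $U$ is an open neighborhood of $X_a$. The orbit of $x\in U\setminus X_a$ reaches $L$ at a time $\theta(x)>0$. The function $\theta$ is smooth, satisfies $d\theta(\xi)=-1$, and tends to $\infty$ at $X_a$. Define $\rho=\exp(-e^\theta)$ on $U\setminus X_a$ and $\rho=0$ on $X_a$.

Each derivative of $\phi^t$ grows at most exponentially in $t$, and $df(\xi)$ is bounded away from $0$ on $L$. So each derivative of $\theta$ is $O(e^{K\theta})$ for some $K$. Moreover $X_a$ is invariant and at positive distance from $L$. So $d(x,X_a)\ge K^{-1}e^{-K\theta(x)}$ for some $K$. Hence every derivative of $\rho$ is $o(d(x,X_a))$, and $\rho$ is smooth. It is a submersion on every other stratum, because $\xi$ is tangent to the strata.

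\emph{Step 2: limits of tangent spaces.} We argue by induction on $f(C_a)$, starting from the lowest value. The second property in theorem \ref{t:bekka} implies that limits of $T_{y_k}Y'$ contain $T_xY$, and we may use this for the strata of lower critical value.

Let $y_k\in X_b$ converge to $x\in X_a$, with $b\ne a$. We pass to subsequences freely. The flow preserves the strata and changes $\theta$ by a constant. So we may assume that $x$ and the $y_k$ lie in the interior of a box $D\subset U$ centered at $\pi(x)$. The orbit of $y_k$ stays in $D$ until a time $T_k\to\infty$ at which it reaches $\{|u|=\delta/2\}$, at a point $z_k$. By lemma \ref{l:bvp}, the $z_k$ converge to a point $z\in W^u(\pi(x))$. This point lies in a stratum $X_{b'}$ with $a<b'\le b$.

Let $V$ be the limit of the spaces $T_{z_k}X_b$. It contains $T_zX_{b'}$, by induction or because $b'=b$. So $V$ is transverse to $T_zW^u(\pi(x))$, which is the $u$-subspace. The vector $\xi(z)$ lies in both of these spaces, and $d\theta(\xi)=-1$. It follows that the spaces $V_k=T_{z_k}X_b\cap\ker d\theta$ converge to $V\cap\ker d\theta$, which is still transverse to the $u$-subspace. Hence, for large $k$, there are uniformly bounded linear maps $S_k$ such that $V_k$ contains the graph $\{u'=S_k(c',v')\}$.

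By lemma \ref{l:bvp}, the differential of $\phi^{T_k}$ at $y_k$ sends $(c_0',u_0',v_0')$ to $(c_1',u_1',v_1')$ exactly when
$$(c_1'-c_0',\ u_0',\ v_1')=E_k(c_0',u_1',v_0'),$$
where the $E_k$ are linear maps with $\|E_k\|\to0$. Fix $(c_0',v_0')$. For large $k$, the condition $u_1'=S_k(c_1',v_1')$ is a contracting fixed point equation for $u_1'$, and its solutions are bounded in $k$. The corresponding $u_0'$ tend to $0$. The vectors $(c_0',u_0',v_0')$ lie in $d\phi^{-T_k}(V_k)=T_{y_k}X_b\cap\ker d\rho$. They converge to $(c_0',0,v_0')$, which is an arbitrary vector of $T_xX_a$.
\end{proof}

\subsection{End of the proof of theorem \ref{T3}}

\begin{proof}[Proof of theorem \ref{T3}(ii)]
Each $\Ml_I$ is an iterated fiber product of spaces $\Ml_{ij}$, taken along source maps. By proposition \ref{p:gluing}(i), it is a topological manifold with boundary. So $\Ml$ is tame, and $[\Ml]$ is an exit path $\infty$-category for $(X,A)$ by theorem \ref{T3}(i).

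By proposition \ref{p:conical} and Lurie's theorem, $\Sing_A(X)$ is another one. The uniqueness noted after definition \ref{d:exit} gives $[\Ml]\simeq\Sing_A(X)$. This equivalence sends each $c\in C$ to an object equivalent to the point $c$, so it commutes with the functors to $A$.

Finally, $\src:\Ml_{ij}\to C^i$ is a proper topological submersion whose fibers are manifolds with boundary. It is therefore a fiber bundle \cite[\S6]{Sie}. So the fiber products that define $N_m\Ml$ are homotopy fiber products, and $\Sing N_\bullet\Ml$ is a Segal space. This gives the description of the morphism spaces.
\end{proof}

\begin{thebibliography}{Mat73}
\small

\bibitem[AB]{AB} D. M. Austin and P. J. Braam, Morse--Bott theory and equivariant cohomology, in \emph{The Floer memorial volume}, Birkh\"auser, 1995.

\bibitem[BGH]{BGH} C. Barwick, S. Glasman and P. Haine, Exodromy, arXiv:1807.03281.

\bibitem[Bek]{Bek} K. Bekka, C-r\'egularit\'e et trivialit\'e topologique, in \emph{Singularity theory and its applications, Part I}, Lecture Notes in Math. 1462, Springer, 1991.

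\bibitem[Ber]{Ber} J. Bergner, Three models for the homotopy theory of homotopy theories, \emph{Topology} 46 (2007).

\bibitem[Bon]{Bon} C. M. Bonciocat, Revisiting the Cohen--Jones--Segal construction in Morse--Bott theory, arXiv:2409.11278.

\bibitem[CL]{CL} M. E. Calle and F. Liu, On the classifying space of a Morse flow category, arXiv:2603.23695.

\bibitem[C\O J]{CJ} D. Clausen and M. \O rsnes Jansen, The reductive Borel--Serre compactification as a model for unstable algebraic K-theory, arXiv:2108.01924.

\bibitem[CJS]{CJS} R. L. Cohen, J. D. S. Jones and G. B. Segal, Morse theory and classifying spaces, preprint, 1995.

\bibitem[Den]{Den} B. Deng, The \v{S}il'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation, \emph{J. Differential Equations} 79 (1989).

\bibitem[Fen]{Fen} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979).

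\bibitem[Fou]{F} C. Fourel, Morse flow categories as exit path categories, arXiv:2605.27112.

\bibitem[Hai]{Hai} P. J. Haine, From nonabelian basechange to basechange with coefficients, arXiv:2108.03545.

\bibitem[HPT]{HPT} P. J. Haine, M. Porta and J.-B. Teyssier, Exodromy beyond conicality, arXiv:2401.12825.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Hur]{Hur} D. E. Hurtubise, Three approaches to Morse--Bott homology, arXiv:1208.5066.

\bibitem[JT]{JT} A. Joyal and M. Tierney, Quasi-categories vs Segal spaces, \emph{Contemp. Math.} 431 (2007).

\bibitem[KN]{KN} F. Kirwan and V. Nanda, Landfall geometry, arXiv:2610.30993.

\bibitem[Lat]{Lat} F. Latour, Existence de 1-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham, \emph{Publ. Math. IH\'ES} 80 (1994).

\bibitem[\L oj]{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.

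\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[LT]{LT} J. Lurie and H. L. Tanaka, Associative algebras and broken lines, arXiv:1805.09587.

\bibitem[Mat12]{Mat1} J. Mather, Notes on topological stability, \emph{Bull. Amer. Math. Soc.} 49 (2012).

\bibitem[Mat73]{Mat2} J. Mather, Stratifications and mappings, in \emph{Dynamical systems (Salvador, 1971)}, Academic Press, 1973.

\bibitem[Mil]{Mil} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem[Nan]{Nan} V. Nanda, Discrete Morse theory and localization, \emph{J. Pure Appl. Algebra} 223 (2019).

\bibitem[PT]{PT} M. Porta and J.-B. Teyssier, Topological exodromy with coefficients, arXiv:2211.05004.

\bibitem[Qin]{Qin} L. Qin, An application of topological equivalence to Morse theory, arXiv:1102.2838.

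\bibitem[Rez]{Rez} C. Rezk, A model for the homotopy theory of homotopy theory, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem[Sie]{Sie} L. C. Siebenmann, Deformation of homeomorphisms on stratified sets, \emph{Comment. Math. Helv.} 47 (1972).

\end{thebibliography}

\end{document}
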